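\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\hp}{\hat\varphi}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Glass transitions of partially pinned hard spheres: solution in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the dynamic and the equilibrium phase diagrams of partially pinned hard spheres
in the limit of large spatial dimension $d$, where no mode-coupling or integral equation
closure is needed. For Brownian dynamics the transition is discontinuous at every pinning
fraction $x$. Neither the endpoint predicted by Szamel and Flenner nor the continuous
branch predicted by Krakoviack survives. An endpoint does exist in equilibrium, where
particles can change cages. We calculate the ideal glass line and its two spinodals, and
find that they merge at $1-x_c\simeq 4.5/(\sqrt d\,\ln d)$. Around this point the static
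overlap obeys the equation of state of the zero-temperature mean-field random-field Ising
model. The random field is the logarithm of the free volume of a cage, and both its
variance and the Ising coupling are obtained explicitly.
\end{abstract}
\maketitle

Over the past two decades, fluids in which a random fraction $x$ of the particles is frozen
in an equilibrium configuration have become a common tool in the study of glasses
\cite{Kim,BK,KB,Ozawa}. This kind of pinning leaves the static structure unchanged
\cite{Krak10}, and the response of the remaining particles measures point-to-set
correlations. Cammarota and Biroli \cite{CB} argued that it also induces an ideal glass
transition, along a line that ends at a critical point. General arguments place that point
in the universality class of the random-field Ising model (RFIM) \cite{CB,FP,BCTT}.

Microscopic theories of pinned hard spheres do not agree on this scenario. In Krakoviack's
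mode-coupling theory \cite{Krak11} the transition turns continuous as $x$ grows, and it
extends to $x=1$. In the mode-coupling theory of Szamel and Flenner \cite{SF} it is
discontinuous and ends near $x=0.14$. An endpoint is also found in the replicated
hypernetted chain calculation of Cammarota and Seoane \cite{CS}. Each of these results
comes from the numerical solution of a closure that has no small parameter.

A small parameter is available in large dimensions \cite{PZ,PUZ}. There the dynamics has
been solved for the bulk liquid \cite{MKZ,Szamel,Liu} and for a single particle among fixed
obstacles, the random Lorentz gas \cite{RLG}. Recently, Ikeda and Zamponi \cite{IZ}
extended the static theory of the bulk liquid so that particles may leave their cages. To
our knowledge, the pinned fluid has not been solved in this limit.

In this Letter we solve it, and show that the existence of an endpoint depends on whether
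particles can change cages. On the time scale of Brownian relaxation they cannot, and there
is no endpoint. In equilibrium they can, and there is one. Our main results are its
location, Eqs.~\eqref{xc} and \eqref{xcasym}, and the equation of state around it,
Eq.~\eqref{rfim}. We rely on the two standard ingredients of large-$d$ theory. First, the
neighbors of a particle act on it independently, which in statics means that the replicated
virial series stops at second order. Second, replica symmetric saddle points are continued
in the number of replicas. These steps are generally regarded as exact for $d\to\infty$,
but we do not prove them mathematically. As usual, crystallization is ignored.

We consider spheres of unit diameter at number density $n$ and volume fraction $\varphi$.
With $V_d$ the volume of the unit ball, the scaled density is $\hp=nV_d/d=2^d\varphi/d$.
Each particle is pinned independently with probability $x$. The pinned particles form the
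matrix, and the others form the fluid, of density $n_f=(1-x)n$. Mean square displacements
are written as $\Delta/d$, and the gap between two particles at distance $r$ is $y=d(r-1)$.
Let $\Phi$ be the standard normal distribution function and $Z$ a standard normal variable.
All results are expressed through
\begin{equation}\label{defs}
\Theta_u(y)=\Phi\!\left(\frac{y+u/2}{\sqrt u}\right),\qquad
G(u)=-\int dy\,e^y\,\Theta_u\ln\Theta_u,\qquad
H(u)=\int dy\,e^y\,\Theta_u\ln^2\Theta_u ,
\end{equation}
together with $\Gamma(u)=1-G(u)$ and $R(u)=uG'(u)$. We have $\int dy\,e^y(1-\Theta_u)=1$,
and hence $0<G<1$. For small $u$, $G=g_1\sqrt u+O(u)$ and $H=g_2\sqrt u+O(u)$, where
\begin{equation}\label{g12}
g_1=-\int dv\,\Phi\ln\Phi\approx0.903,\qquad g_2=\int dv\,\Phi\ln^2\Phi\approx1.191 .
\end{equation}
Since $\partial_u\Theta_u=\frac12e^{-y}\partial_y(e^y\partial_y\Theta_u)$, an integration
by parts gives
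\begin{equation}\label{Gprime}
G'(u)=\frac12\int dy\,e^y\,\frac{(\partial_y\Theta_u)^2}{\Theta_u}.
\end{equation}

We begin with Brownian dynamics. We set $k_BT=1$, measure time in units of $1/(2d^2D)$,
with $D$ the bare diffusion coefficient, and use a steep repulsion $\bar v(y)$ that is made
hard at the end. In large $d$ each coordinate of a fluid particle obeys a generalized
Langevin equation, whose memory function $M(t)$ is a sum of independent contributions from
the neighbors \cite{MKZ,Szamel,Liu}. The gap to a fluid neighbor involves two moving
particles, and the gap to a matrix neighbor only one. The latter therefore has twice the
friction and twice the memory. Labeling the two cases by $\kappa=1$ and $\kappa=2$, with
weights $x_1=1-x$ and $x_2=x$, we get
\begin{gather}
\kappa\Big[\dot y(t)+\int_0^t dt'\,M(t-t')\,\dot y(t')\Big]
=1-\bar v'(y(t))+\sqrt\kappa\,\xi(t),\label{gap}\\
M(t)=\frac{\hp}{2}\sum_{\kappa}x_\kappa\int dy_0\,e^{y_0-\bar v(y_0)}
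\big\langle\bar v'(y(t))\,\bar v'(y_0)\big\rangle_\kappa ,\label{mem}\\
\dot\Delta(t)+\int_0^t dt'\,M(t-t')\,\dot\Delta(t')=1 .\label{msd}
\end{gather}
Here $y(0)=y_0$, and $\xi$ is a Gaussian noise with covariance $2\delta(t-t')+M(t-t')$. For
$x=0$ and $x=1$ these are the known equations for the bulk liquid \cite{MKZ} and for the
Lorentz gas \cite{RLG}.

In an arrested state $\Delta(t)\to\Delta$, and Eq.~\eqref{msd} gives
$M(t)\to1/\Delta$. In Eq.~\eqref{gap} this plateau acts as a spring of stiffness $1/u$,
with $u=\Delta/\kappa$, plus a frozen Gaussian force of variance $1/u$. The gap then
equilibrates with the weight $\exp[y-\bar v(y)-(y-Y)^2/2u]$, where the frozen center $Y$ is
normally distributed around $y_0$ with variance $u$. Put $y'=Y+u/2$. For hard spheres,
integration over $y$ shows that $y'$ has the weight $e^{y'}\Theta_u(y')$ and that the mean
force at given $y'$ is $\partial_{y'}\ln\Theta_u$. At given $y'$, the initial and the late
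gaps are independent and equally distributed. The integral in Eq.~\eqref{mem} thus tends to
$2G'(u)$, by Eq.~\eqref{Gprime}, and the cage size obeys
\begin{equation}\label{plateau}
1/\hp=R_x(\Delta)\equiv(1-x)R(\Delta)+2xR(\Delta/2).
\end{equation}

Next we derive the equilibrium theory. The bulk liquid has activity $z=ne^{d\hp}$. Given
the matrix, the fluid is grand canonical, with activity $z_f=(1-x)z$ and partition function
$\Xi$. Let $\mathcal Z_m$ be the partition function of a matrix of activity $xz$ that
interacts with $m$ replicas of the fluid. Then $\mathcal Z_1$ describes the bulk liquid, and
the matrix average of $\ln\Xi$ is $\partial_m\ln\mathcal Z_m$ at $m=1$.

Following Ref.~\cite{IZ}, we group particles into molecules that need not contain all
replicas. A fluid molecule $\omega$ consists of a nonempty set $A$ of replicas, with
positions $\br_a$, $a\in A$, within a distance $\ell$ of one another, where
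$d^{-1/2}\ll\ell\ll1$. Its activity is $\zeta=z_f^{|A|}$. A matrix particle is a molecule
with all $m$ replicas at one point and $\zeta=xz$. Let $\chi(\omega,\omega')$ be 1 if two
molecules overlap in at least one replica and 0 otherwise. In terms of the molecular density
$\rho$, the second virial functional is
$\int\rho\,[1-\ln(\rho/\zeta)]-\frac12\int\rho\chi\rho$. Its stationarity condition and
stationary value are
\begin{equation}\label{stat}
\rho=\zeta e^{-\chi\rho},\qquad
\ln\mathcal Z_m=\int\zeta e^{-\chi\rho}+\frac12\int\rho\chi\rho .
\end{equation}
The last expression is itself stationary in $\rho$.

A replica symmetric solution is a superposition of sites which the replicas occupy
independently. A site is a localized function $\psi(\br)\ge0$, and $p=\int\psi<1$ is its
occupation probability. With $\nu$ the intensity of sites,
\begin{equation}\label{ansatz}
\rho(\omega)=\int\nu(d\psi)\,(1-p)^{m-|A|}\prod_{a\in A}\psi(\br_a).
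\end{equation}
Denote by $B_\br$ the unit ball around $\br$, and by $\psi(B)$ the integral of $\psi$ over
$B$. At $m=1$ the matrix has density $xn$, and for a fluid molecule
\begin{equation}\label{chirho}
(\chi\rho)(\omega)=xn\,\Big|\bigcup_{a\in A}B_{\br_a}\Big|
+\int\nu(d\psi)\Big[1-\prod_{a\in A}\big(1-\psi(B_{\br_a})\big)\Big].
\end{equation}
The exponential of minus this quantity is a Poisson average $\mathbb E$ over matrix
particles and sites $\psi_i$. Thus Eq.~\eqref{stat} becomes
\begin{equation}\label{W}
\rho(\omega)=\mathbb E\prod_{a\in A}W(\br_a),\qquad
W(\br)=z_f\,\mathbf 1[\text{no matrix particle in }B_\br]\prod_i\big(1-\psi_i(B_\br)\big).
\end{equation}
This has the form \eqref{ansatz} again, with $\psi=W/(1+w)$ and an extra weight $(1+w)^m$,
where $w$ is the integral of $W$ over the cage. So $w$ is the activity times the free volume
of the cage, and $p=w/(1+w)$.

At $m=1$, the site of a typical fluid particle, placed at the origin, is sampled with the
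weight $W(0)/n_f$. This weight is normalized, because $\mathbb EW(0)=z_fe^{-d\hp}=n_f$. We
write $\langle\cdots\rangle$ for the resulting average and $P(dp)$ for the distribution of
$p$. The construction is the continuum version of the $m=1$ cavity recursion of
Ref.~\cite{MM}. The order parameter is $f=\langle p\rangle$, the probability that a cage
occupied in one equilibrium configuration is also occupied in another one.

To find the distribution of $w$ we calculate its moments,
\begin{equation}\label{moments}
\langle w^k\rangle=\frac{z_f^{k+1}}{n_f}\int d\br_1\cdots d\br_k\,
e^{-(\chi\rho)(0,\br_1,\dots,\br_k)}\equiv e^{d\Lambda(k)} .
\end{equation}
At the symmetric saddle point the $k+1$ points form a regular simplex, whose squared edge we
call $\Delta_k/d$. The Gram determinant of $\br_1,\dots,\br_k$ is
$(1+k)(\Delta_k/2d)^k$. The integration measure contributes its power $d/2$ times
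$(2\pi e/d)^{kd/2}$, and the latter factor cancels against $n_f^k$. Here we drop powers of
$d$, including powers of $1-x$. They shift $\ln w$ by $O(\ln d)$, whereas the smallest scale
that we need is $\sqrt d$.

For the excluded volumes, we represent the vertices by $k+1$ orthogonal vectors of squared
length $\Delta_k/2d$. A neighbor at distance $1+y/d$ from their common origin has the volume
element $V_de^ydy$. Its gaps to the vertices are independent normal variables of mean
$y+\Delta_k/4$ and variance $\Delta_k/2$. If the neighbor moves in a cage of size $\Delta$,
this adds $\Delta/4$ to the mean and $\Delta/2$ to the variance. Each vertex is therefore
free of overlap with probability $\Theta_u(y)$, where $u=\Delta_k/2$ for a matrix neighbor
and $u=(\Delta_k+\Delta)/2$ for a fluid one. With
\begin{equation}\label{U}
U_k(u)=\int dy\,e^y\big(\Theta_u-\Theta_u^{k+1}\big)=kG(u)-\frac{k^2}{2}H(u)+O(k^3),
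\end{equation}
the first term of Eq.~\eqref{chirho} is $xd\hp\,[1+U_k(\Delta_k/2)]$. Sites with occupation
$p$ have the number density $n_fP(dp)/p$, so the second term is
\begin{equation}\label{fluidterm}
K\int\frac{P(dp)}{p}\int dy\,e^y\big[1-(1-p+p\,\Theta_u)^{k+1}\big],
\qquad K=n_fV_d=(1-x)\,d\hp .
\end{equation}
The coefficient of $K\,P(dp)$ is bounded. It tends to $1+U_k(u)$ for $p\to1$ and to $k+1$
for $p\to0$.

We will find that $\ln w$ has a width of order $\sqrt d$. Hence $p$ is close to 1 for a
fraction $f$ of the particles and close to 0 for a fraction $1-f$. The exceptions are a
fraction $O(d^{-1/2})$, and they shift $\ln w$ by $O(K/\sqrt d)$. Collecting all terms, we
obtain
\begin{equation}\label{Lambda}
\Lambda(k)=\frac k2\ln\frac{\Delta_k}{2d}+\frac12\ln(1+k)
+x\hp\Big[k-U_k\Big(\frac{\Delta_k}{2}\Big)\Big]
+(1-x)f\hp\Big[k-U_k\Big(\frac{\Delta_k+\Delta}{2}\Big)\Big],
\end{equation}
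which is to be made stationary in $\Delta_k$. The cutoff $\ell$ plays no role. Indeed,
$1-U_1(u)=\int dy\,e^y(1-\Theta_u)^2$ decays exponentially with $u$. For $\hp=O(\ln d)$, the
distances with $1\ll\Delta_1\ll d$ thus add an exponentially small amount to
$\langle w\rangle$.

We now expand in $k$. The limit $k\to0$ selects a typical cage, so $\Delta_0=\Delta$. The
term linear in $k$ is stationary at $\Delta_0$, so the shift of $\Delta_k$ with $k$ affects
$\Lambda$ only at order $k^3$. Therefore $\Lambda=\mu k+\sigma^2k^2/2+O(k^3)$, with
\begin{gather}
1/\hp=2xR(\Delta/2)+(1-x)fR(\Delta),\label{cage}\\
\mu=\hp\,\big[x\Gamma(\Delta/2)+(1-x)f\,\Gamma(\Delta)\big]
-\frac12\ln\frac{2d}{e\Delta},\label{mu}\\
\sigma^2=\hp\,\big[xH(\Delta/2)+(1-x)fH(\Delta)\big]-\frac12 .\label{sigma}
\end{gather}
The cage corresponds to the smaller root of Eq.~\eqref{cage}, which is a local maximum of
the integrand. For $f=1$ this equation coincides with the dynamic result \eqref{plateau}.
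At large $\hp$ we have $\hp\sqrt\Delta=O(1)$, so the higher derivatives of $\Lambda$ stay
bounded. Taking $k$ of order $d^{-1/2}$ in Eq.~\eqref{moments} then shows that
$(\ln w-d\mu)/(\sigma\sqrt d)$ is a standard normal variable for $d\to\infty$. The
equations are closed by
\begin{equation}\label{f}
f=\Phi\big(\sqrt d\,\mu/\sigma\big).
\end{equation}

To choose among solutions we need the free energy. By stationarity, we may differentiate
Eq.~\eqref{stat} with respect to $m$ at fixed $\nu$ and fixed matrix density. Per unit
volume, the fluid molecules contribute
$n_f\sum_{k=1}^m\binom mk\langle w^{k-1}\rangle=n_f\langle[(1+w)^m-1]/w\rangle$ to the first
term. The derivative of the matrix part of that term is
$xn\int\nu\,(1-\psi(B))\ln(1-\psi(B))$, and it cancels the derivative of the fluid--matrix
part of the second term. Two sites contribute $1-\theta^m$ to the second term, where
$1-\theta$ is the probability that they are both occupied and overlap. For a system of
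volume $V$ this leaves
\begin{equation}
\frac{\overline{\ln\Xi}}{V}=n_f\Big\langle\frac{1+w}{w}\ln(1+w)\Big\rangle
-\frac1{2V}\iint\nu(d\psi)\,\nu(d\psi')\,\theta\ln\theta .
\end{equation}
The function inside the average differs from $\max(\ln w,0)$ by a bounded amount. For two
sites with $p\to1$ we have $\theta=\Theta_\Delta(y)$. If either site has $p\to0$, then
$-\theta\ln\theta\simeq1-\theta$. The pair term is thus
$\frac12n_fK[f^2G(\Delta)+1-f^2]$. Up to a constant and an error $O(1+K/\sqrt d)$, the value
of $\overline{\ln\Xi}$ per fluid particle is
\begin{equation}\label{Psi}
\Psi=\big\langle\max(\ln w,0)\big\rangle-\frac12Kf^2\,\Gamma(\Delta).
\end{equation}
The equilibrium state is the solution with the largest $\Psi$.

It is useful to compare this calculation with earlier ones. Ikeda and Zamponi \cite{IZ}
treat the un-pinned system, give all sites the same $p$, and keep terms of order $d\ln d$.
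The endpoint cannot be seen at that order, because it is set by the site-to-site
fluctuations of $\ln w$, which are of order $\sqrt d$. Replica calculations of the mean and
the mean logarithm of a single cage volume were done in Ref.~\cite{BCF}, and fluctuations of
the Lorentz gas cage size were studied in Ref.~\cite{Folena}. Here the distribution of cage
volumes is made self-consistent with the state of the neighbors.

The continuation of Eq.~\eqref{Lambda} in $k$ can be tested against an exact result. For
$x=1$ and $\hp\to\infty$ the cage walls are flat, and $w$ is proportional to the volume of
the cell containing the origin in an isotropic Poisson hyperplane tessellation \cite{BCF}.
For this cell it is known that
$\langle w\rangle\langle w^{-1}\rangle=d!\,V_d^2/2^d$ \cite{SW}, which grows as $\pi^d$. In
the same limit $U_k(u)=\sqrt u\,e_{k+1}$, with $e_m=\int dv\,(\Phi-\Phi^m)$. Stationarity
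gives $\Lambda(k)=k\ln(k/e_{k+1})+\frac12\ln(1+k)$, plus a term linear in $k$. Using
$e_2=1/\sqrt\pi$, and $e_m\simeq-\sqrt{\pi/2m}$ for $m\to0$, we find
\[
\Lambda(1)+\Lambda(-1)=\tfrac12\ln(2\pi)+\tfrac12\ln(\pi/2)=\ln\pi ,
\]
as required. Note that this test involves a moment on the other side of $k=0$.

We turn to the results, starting with the Brownian transition. It occurs at
$1/\hp_d(x)=\max_\Delta R_x(\Delta)$. We claim that for every $x\in[0,1]$ the function $R_x$
has exactly one stationary point, which is a nondegenerate maximum.

To prove this, let $\lambda=\Phi'/\Phi$ and $I(s)=\int dv\,\Phi'(v-s)\lambda(v)$. The
substitution $v=(y+u/2)/\sqrt u$ in Eq.~\eqref{Gprime} gives $R(s^2)=sI(s)/2$, so that
\begin{equation}\label{RxI}
R_x(s^2)=\frac s2\Big[(1-x)I(s)+\sqrt2\,x\,I(s/\sqrt2)\Big].
\end{equation}
We need two properties of $\beta(s)=-I'(s)/I(s)$. First, $\beta'$ equals one minus the
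variance of the density proportional to $\Phi'(v-s)\lambda(v)$. The quantity
$-(\ln\lambda)''(v)$ is the variance of $Z$ conditioned on $Z<v$, and lies in $(0,1)$. The
logarithm of that density therefore has a second derivative between $-2$ and $-1$. By the
Cram\'er--Rao and Brascamp--Lieb \cite{BL} inequalities its variance lies in $[\frac12,1]$,
so $0\le\beta'\le\frac12$. Second, integrations by parts give $I(0)=\int\Phi'\lambda=g_1$
and $I'(0)=-\frac12\int\Phi'\lambda^2\le-g_1^2/2$. Hence $\beta(s)\ge g_1/2>0.4$ for
$s\ge0$. In particular, $R_x$ vanishes for $s\to0$ and for $s\to\infty$.

Put $s_1=s$, $s_2=s/\sqrt2$ and $\alpha_i=s_i\beta(s_i)$, and use $\tau=\ln s$ as the
variable. The two terms of Eq.~\eqref{RxI} have logarithmic derivatives $1-\alpha_i$, and
$d\alpha_i/d\tau\ge\alpha_i$. Let $[\cdots]$ be the average with weights proportional to the
two terms. At a stationary point $[\alpha]=1$, so $\alpha_2\le1\le\alpha_1$, and
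\begin{equation}
\frac1{R_x}\frac{d^2R_x}{d\tau^2}\le\big[(1-\alpha)^2\big]-[\alpha]
=(\alpha_1-1)(1-\alpha_2)-1 .
\end{equation}
From $\beta'\le\frac12$, $s_2\le2.5\,\alpha_2$ and $\alpha_2\le1$ we get
$\alpha_1\le\sqrt2\,\alpha_2+(1-1/\sqrt2)s_2^2<3.25\,\alpha_2$. Thus
$(\alpha_1-1)(1-\alpha_2)\le3.25/4<1$. Every stationary point is a nondegenerate maximum,
and so there is only one.

It follows that the Brownian transition is of the ordinary discontinuous type along the
whole line, with a square root singularity of the plateau and no higher order singularity.
The line joins the known values $\hp_d(0)=4.8067$ \cite{PUZ} and $\hp_d(1)=2.4034$
\cite{RLG}, and it decreases strictly because $I$ does. Equation~\eqref{RxI} and the
inequalities $\alpha_2\le1\le\alpha_1$ give
\begin{equation}\label{dynbounds}
\frac{1}{1+x}\le\frac{\hp_d(x)}{\hp_d(0)}\le\frac{1}{1+(\sqrt2-1)x},\qquad
\Delta_d(0)\le\Delta_d(x)\le2\Delta_d(0),
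\end{equation}
where $\Delta_d$ is the cage size at the transition. The jump of the plateau therefore never
closes. In the theory of Ref.~\cite{SF} the matrix generates time-independent terms, which
act as a field and eventually remove the transition. Equation~\eqref{mem} has no such term:
a matrix particle stops contributing once the fluid particle has moved away from it.

The equilibrium transitions occur at higher densities, $\hp\propto\ln d$, because
Eq.~\eqref{mu} gives $\mu\simeq-\frac12\ln d$ for $\hp=O(1)$. At these densities the cages
are small. With
\[
b=\sqrt2\,x+(1-x)f,\qquad L(b)=\ln\big(e\,g_1^2\,b^2\,d\,\hp^2/2\big),
\]
Eqs.~\eqref{cage}--\eqref{sigma} reduce to $\sqrt\Delta\simeq2/(g_1b\hp)$ and
\begin{equation}\label{musmall}
\mu(f)=\big[x+(1-x)f\big]\hp-\frac{L(b)}2-\frac{(1-x)f}{b},\qquad
\sigma^2=\frac{g_2}{g_1}\Big[1+\frac{(1-x)f}{b}\Big]-\frac12 ,
\end{equation}
up to terms of order $1/\hp$. In particular $\sigma^2>0.8$, which confirms the width of
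$\ln w$ that was used in Eq.~\eqref{Lambda}.

At fixed $0<x<1$ the function $\mu(f)$ increases with $f$, and the right-hand side of
Eq.~\eqref{f} becomes a step. A glass solution, $f=1$, exists if $\mu(1)>0$. A liquid
solution, $f=0$, exists if $\mu(0)<0$. When both exist, the solution between them is
unstable. The configurational entropy per fluid particle follows from Eq.~\eqref{Psi}:
\[
\Psi(0)-\Psi(1)=\frac d2\big[L(b_1)-(1+x)\hp\big],\qquad b_1=1+(\sqrt2-1)x .
\]
Up to $O(1/\ln d)$, the glass spinodal $\hp_g$, the ideal glass transition $\hp_K$ and the
liquid spinodal $\hp_l$ are thus the large solutions of
\begin{equation}\label{lines}
2\hp_g=L(b_1)+\frac{2(1-x)}{b_1},\qquad
(1+x)\,\hp_K=L(b_1),\qquad
2x\,\hp_l=L(\sqrt2\,x).
\end{equation}
To leading order $\hp_g=\frac12\ln d$, $\hp_K=\ln d/(1+x)$ and $\hp_l=\ln d/(2x)$. For
$x\to0$ the first two reduce to the bulk results of Refs.~\cite{IZ,PZ}. At any fixed $x<1$
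the order parameter jumps from 0 to 1 at $\hp_K$.

The three lines approach one another for $x\to1$. A particle that leaves its cage can block
the cages of others, and this is the source of cooperativity. It changes $\ln w$ by an amount
of order $K$, which has to compete with the spread $\sigma\sqrt d$ among cages. We therefore
take $K=O(\sqrt d)$, that is, $1-x=O(1/\sqrt d\ln d)$.

In this window $f$ changes $\Delta$ and $\sigma$ only by a relative amount $O(1-x)$. By
Eq.~\eqref{cage}, the derivative of Eq.~\eqref{mu} with respect to $\ln\Delta$ is
$-\frac12(1-x)f\hp R(\Delta)$, which is also $O(1-x)$. The effect on $d\mu$ is thus of order
$d(1-x)^2$, and vanishes. So does the error $O(1+K/\sqrt d)$ when compared with $\sqrt d$.
We are left with $d\mu(f)=d\mu(\frac12)+K\Gamma(\Delta)(f-\frac12)$. In terms of the scaling
variables
\begin{equation}
\eta=\frac{\sqrt d\,\mu(\frac12)}{\sigma},\qquad
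j=\frac{K\,\Gamma(\Delta)}{\sigma\sqrt{2\pi d}},
\end{equation}
Eqs.~\eqref{f} and \eqref{Psi} become, for $d\to\infty$,
\begin{gather}
f=\Phi\Big(\eta+\sqrt{2\pi}\,j\,\big(f-\tfrac12\big)\Big),\label{rfim}\\
\frac{2\Psi}{\sigma\sqrt d}=
\mathbb E\,\Big|\eta+\sqrt{2\pi}\,j\,\big(f-\tfrac12\big)+Z\Big|
-\sqrt{2\pi}\,j\,\big(f-\tfrac12\big)^2+\text{const}.\label{rfimPsi}
\end{gather}
To get the second line we used $2\max(X,0)=X+|X|$. These are the equation of state and minus
the ground state energy of the mean-field RFIM with Gaussian fields \cite{SP}, at
magnetization $2f-1$. A spin records whether a cage is kept or abandoned. Its random field is
the logarithm of the free volume of the cage, and the uniform field $\eta$ increases with
density.

The largest slope of the right-hand side of Eq.~\eqref{rfim} is $j$. For $j<1$ there is a
single solution, and $f$ is a smooth function of density. For $j>1$ the function
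\eqref{rfimPsi} has two equal maxima at $\eta=0$, and the sign of $\eta$ selects one of them.
The transition therefore lies at $\eta=0$, and its jump $\delta f$ is the positive root of
$\delta f=\operatorname{erf}(\sqrt\pi\,j\,\delta f/2)$. The spinodals are the points of unit
slope,
\[
\eta=\pm\Big[\sqrt{2\ln j}-\sqrt{\pi/2}\;j\operatorname{erf}\sqrt{\ln j}\Big].
\]
All three lines end at $j=1$, $\eta=0$, $f=\frac12$.

To return to the original variables, let $\hp_*$ and $\Delta_*$ be the values at which
$\mu=0$ for $x=1$:
\begin{equation}
2\hp_*R(\Delta_*/2)=1,\qquad 2\hp_*\Gamma(\Delta_*/2)=\ln\frac{2d}{e\Delta_*}.
\end{equation}
The endpoint is then at $\hp_c=\hp_*+O(d^{-1/2})$ and
\begin{equation}\label{xc}
1-x_c=\frac{1}{\hp_*\Gamma(\Delta_*)}
\sqrt{\frac{2\pi}{d}\Big[\hp_*H(\Delta_*/2)-\frac12\Big]} .
\end{equation}
The terms neglected in Eq.~\eqref{xc} are smaller by a power of $d$, so it retains the
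logarithmic corrections. Using Eq.~\eqref{musmall} we obtain the leading behavior,
\begin{equation}\label{xcasym}
\hp_c=\frac12\ln d+\ln\ln d+O(1),\qquad
1-x_c\simeq\frac{C}{\sqrt d\,\ln d},\qquad
C=\sqrt{8\pi\Big(\frac{g_2}{g_1}-\frac12\Big)}\approx4.5 .
\end{equation}
Along the transition line $j=(1-x)/(1-x_c)$. Expanding the error function, we find that the
jump closes as
\begin{equation}\label{jump}
\delta f\simeq\Big[\frac{12}{\pi}\,\frac{x_c-x}{1-x_c}\Big]^{1/2}.
\end{equation}
This is the square root law that Ref.~\cite{SF} found numerically, now with an explicit
amplitude. Beyond $x_c$ one can pass from the liquid to the glass without meeting a
thermodynamic singularity, as Cammarota and Biroli proposed.

Finally, we consider the static overlap. A fraction $f$ of the fluid particles is found at a
distance $\sqrt{\Delta/d}$ from a particle of the reference configuration. At wave-vectors
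$q\sim d/\sqrt\Delta$, the non-decaying part of the equilibrium density correlations is
therefore $F(q)=f\exp(-q^2\Delta/2d^2)$. Two balls of radius $r_0$ at that distance share a
fraction $2\Phi(-\sqrt\Delta/2r_0)$ of their volume. The overlap of Refs.~\cite{BK,SF},
defined with cells of radius $r_0<\frac12$, is thus
$Q_\infty=2f\,\Phi(-\sqrt\Delta/2r_0)$, which tends to $f$.

Szamel and Flenner pointed out that in their theory the overlap of the liquid is dominated by
a simple term, $xn^2h^2(q)$, with $h$ the total correlation function. In large $d$ this term
adds at most $x(d\hp)^2r_0^d$ to $Q_\infty$, which is exponentially small. Their warning
nevertheless applies in another form. Even for $j=0$, where the fluid particles do not affect
one another, Eq.~\eqref{rfim} makes the overlap rise from 0 to 1 within a density interval of
order $d^{-1/2}$. A steep rise is therefore no evidence of many-body correlations. These show
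up in the slope at the midpoint, $\partial f/\partial\eta=1/[\sqrt{2\pi}(1-j)]$, which
exceeds its one-particle value by the factor $1/(1-j)$.

To summarize, we obtained both phase diagrams of partially pinned hard spheres in large
dimensions. The Brownian transition is discontinuous up to $x=1$, unlike in either
mode-coupling theory. The equilibrium diagram has the form proposed by Cammarota and Biroli,
and near its endpoint it reduces to an RFIM whose parameters follow from the geometry of a
cage. These results are asymptotic in $d$. They do not give $x_c$ in three dimensions, where
caging and hopping are not well separated and a mode-coupling endpoint may still describe a
crossover. We also have not shown that the static spinodals are arrest lines of a dynamics
with nonlocal moves. The theory does make a qualitative prediction that can be tested: the
endpoint should move toward full pinning as the dimension increases.

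\end{document}
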